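\documentclass[twocolumn,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\begin{document}
\title{Atom-light entanglement beyond the internal cooperativity limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the four-level cavity QED source of Sun, Chapman, and You from
one photon to encoded pulses, in a cavity with internal loss. At internal
cooperativity $C$, one-photon protocols leave an infidelity of order at
least $C^{-1/2}$. We show that the same atom, in a sufficiently long cavity
and under a fixed sequence of classical pulses, emits light whose infidelity
after decoding is at most $10\ln C/C$. No measurement is used. If the sender
may also read out the atom and start over, the error floor disappears above
a sharp threshold. The infidelity can be made arbitrarily small when $C$
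exceeds four times the branching ratio of a cavity transition, while
otherwise the fidelity is at most $3/4$. This second protocol needs a very
large number of attempts and establishes a limit of principle.
\end{abstract}
\maketitle

Entanglement between a stationary atom and traveling light is the starting
point of many schemes for quantum communication. The atom keeps one half of
the pair and the light carries the other half away. If the receiver cannot
ask for a second try, losses inside the source limit every later step.

Building on the photon gun of Law and Kimble \cite{law}, Sun, Chapman, and
You \cite{sun} proposed a deterministic source of such pairs, in which an
atom with one excited state and three ground states emits a photon into one
of two polarization modes of a cavity. They identified the critical atom
number, the inverse of the cooperativity, as the parameter that controls the
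error. A source of this type was later demonstrated \cite{wilk}.

With perfect mirrors the error could be reduced at will by weakening the
output coupling, so the real obstacle is scattering and absorption inside
the cavity. Goto {\it et al.} \cite{goto} showed that, after the output
coupling is optimized, single-photon generation fails with probability at
least $2/(1+\sqrt{1+2C})$. Here $C$ is the cooperativity with respect to
internal loss, and repumping only rescales it by a branching ratio.
Subsequent work has improved the purity of the photon \cite{kikura} and
reduced the loss at a given output coupling by amplitude amplification
\cite{austin}, but the $C^{-1/2}$ law remains. The same law governs passive
reflection gates \cite{budget}.

Light with many photons can be protected against loss. Entangled atom-light
cat states have been created \cite{hacker}, squeezed cat and grid states
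can be obtained by reflection from a cavity \cite{hastrup}, and squeezing is
known to slow the decoherence of a cat \cite{sqcat}. Loss-tolerant tree
codes can be emitted with the help of additional memory qubits or delayed
feedback \cite{trees}. For the source of Ref.~\cite{sun}, however, each
operation that builds a code suffers the very losses that the code is meant
to correct, and each spontaneous emission erases the whole state of the atom.

In this article, we show that this source can nevertheless surpass the
$C^{-1/2}$ law, with no second atom and no external nonclassical light. We
first find a constraint on everything that it can emit. We then give a
measurement-free protocol with error $O(\ln C/C)$, Eq.~(\ref{main1}).
Finally, we show that readout of the atom makes the constraint tight, which
yields the exact threshold for arbitrarily small error, Eq.~(\ref{main2}).

Our model is that of Ref.~\cite{sun}, with the internal loss separated from
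the output coupling. The atom has states $\ket{g_1}$, $\ket{g_-}$,
$\ket{g_+}$, and $\ket{e}$. With $\hbar=1$, $\sigma_L=\ket{g_-}\bra{e}$, and
$\sigma_R=\ket{g_+}\bra{e}$, the Hamiltonian is
\begin{equation}
H=g\sum_{\xi=L,R}(a_\xi\sigma_\xi^\dag+a_\xi^\dag\sigma_\xi)+H_c(t),
\end{equation}
where $H_c(t)$ describes the classical drives. While the output coupler is
closed, the master equation reads
\begin{equation}
\dot\rho=-i[H,\rho]+2\kappa\sum_\xi{\cal D}[a_\xi]\rho
+\gamma\sum_\mu\beta_\mu{\cal D}\big[\ket{\mu}\bra{e}\big]\rho ,
\label{me}
\end{equation}
with ${\cal D}[A]\rho=A\rho A^\dag-\{A^\dag A,\rho\}/2$. The rate $\kappa$
is the {\it internal} field decay rate, and the branching ratios to the
ground states $\mu$ satisfy $\beta_{g_-}=\beta_{g_+}=\beta>0$. We define
\begin{equation}
C=\frac{g^2}{\kappa\gamma},\quad
S=\sqrt{1+\frac{2C}{\beta}},\quad
\eta=\frac{S-1}{S+1}.
\end{equation}
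We idealize the controls in two ways. The drives can apply any unitary to
the four levels arbitrarily fast, and either mode can be emptied rapidly
through its own switchable output coupling. The rates $\kappa$ and $\gamma$
act at all times.

To compare different encodings, we use the fidelity after decoding that is
customary in quantum error correction. The receiver applies a
trace-preserving operation that maps the light to a qubit $B$. This
operation may depend on a classical message from the sender, but the
receiver sends nothing back and discards no run. We denote by $F$ the
overlap of the result with
$\ket\Phi=(\ket0\ket0_B+\ket1\ket1_B)/\sqrt2$, where $\ket0$ and $\ket1$
are two atomic ground states.

We first determine what cannot be done. Call a protocol {\it admissible} if
it starts from the optical vacuum and combines Eq.~(\ref{me}) with
operations and measurements on the atom, coherent driving of the cavity, and
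passive linear optics. Later steps may depend on earlier atomic readouts.
This includes time-dependent output coupling and reinjection of the output,
and it excludes photodetection. Let $\Lambda_\eta$ be the pure-loss channel
of transmissivity $\eta$ on every optical mode. We claim that, for each
readout record, the state of the atom and the light is
\begin{equation}
\rho=\Lambda_\eta(\rho'),\qquad \rho'\ge0 .
\label{loss}
\end{equation}
The idea of commuting equal loss through an optical circuit is due to Berry
and Lvovsky \cite{berry}. Here we commute it through the interaction with
the atom.

For each mode one has \cite{note1}
\begin{align}
a\Lambda_\eta(\rho)&=\sqrt\eta\,\Lambda_\eta(a\rho),\nonumber\\
a^\dag\Lambda_\eta(\rho)&=
\Lambda_\eta\big(a^\dag\rho-(1-\eta)\rho a^\dag\big)/\sqrt\eta ,
\label{ids}
\end{align}
together with the adjoint relations. Put $X=a\sigma^\dag+a^\dag\sigma$ for
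either polarization. Equation (\ref{ids}) gives
$-ig[X,\Lambda_\eta(\rho)]=\Lambda_\eta(-ig'[X,\rho]+{\cal K}\rho)$, where
$g'=g(1+\eta)/(2\sqrt\eta)$ and
\begin{equation}
{\cal K}\rho=ig\frac{1-\eta}{\sqrt\eta}
\Big(\sigma\rho a^\dag-\tfrac12\{a^\dag\sigma,\rho\}\Big)+{\rm H.c.}
\end{equation}
All the dissipators in Eq.~(\ref{me}) commute with $\Lambda_\eta$. Our
$\eta$ satisfies $g(1-\eta)/\sqrt\eta=\sqrt{2\kappa\beta\gamma}$, and
therefore
\begin{equation}
2\kappa{\cal D}[a]+\beta\gamma{\cal D}[\sigma]+{\cal K}
={\cal D}\big[\sqrt{2\kappa}\,a+i\sqrt{\beta\gamma}\,\sigma\big].
\end{equation}
Thus $\Lambda_\eta(\rho')$ solves Eq.~(\ref{me}) whenever $\rho'$ solves
another master equation of Lindblad form, which keeps $\rho'$ positive.
Atomic operations and passive optics commute with $\Lambda_\eta$, a coherent
drive is merely rescaled by $\eta^{-1/2}$, and the vacuum is invariant. This
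proves Eq.~(\ref{loss}).

Two consequences follow. If $C\le4\beta$, then $\eta\le1/2$, so the output
is an attenuated version of one arm of a balanced beam splitter. The same
decoder can be run on both arms, producing qubits $B$ and $B'$ with equal
fidelity. The sum of the two Bell projectors has norm $3/2$, so
\begin{equation}
F\le3/4\qquad (C\le4\beta).
\label{below}
\end{equation}

Next, suppose that the output never contains more than one photon. The same
is then true of $\rho'$, and by linearity we may take $\rho'$ to be pure,
with one-photon weight $w$. With probability $w(1-\eta)$ the photon is lost,
which leaves a product state of fidelity at most $1/2$. Hence
$1-F\ge w(1-\eta)/2$. If $w<1/4$, the reduced state of the atom has an
eigenvalue above $3/4$. The receiver cannot change that state, so
monotonicity of the fidelity gives $F\le(2+\sqrt3)/4<15/16$. In all cases,
\begin{equation}
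1-F\ge\frac{1-\eta}{16}=\frac{1}{8(S+1)}
\qquad\text{(one photon)}.
\label{one}
\end{equation}
For the polarization encoding of Ref.~\cite{sun}, which has no coherence
with the vacuum, the same argument gives $1-F\ge1/(S+1)$. Neither decoding
nor atomic readout can therefore remove the $C^{-1/2}$ law from a one-photon
source.

We now construct the measurement-free protocol. The atom first squeezes mode
$L$ and then gives it a small displacement conditioned on the qubit. The
receiver can resolve this displacement because of the squeezing, whereas the
environment has to detect it against vacuum noise. We take $C\ge100$, choose
units in which $\kappa=1$, and write $x=(a_L+a_L^\dag)/\sqrt2$ and
$p=i(a_L^\dag-a_L)/\sqrt2$. Mode $R$ stays empty.

The couplings that we need are obtained by rapid averaging \cite{average}.
In the frame that follows the pulses, label the atomic states by
$\ket0,\dots,\ket3$, and let $\ket u,\ket v$ be an orthonormal basis of the
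qubit. The pulses place these states according to
\begin{align}
\ket u&\to\ket{g_-},&\ket v&\to\cos\theta\ket{g_1}+\sin\theta\ket e,
\nonumber\\
\ket2&\to\ket{g_+},&\ket3&\to\cos\theta\ket e-\sin\theta\ket{g_1}.
\end{align}
We alternate over the signs of $\ket2$ and $\ket3$ and over the exchange
$u\leftrightarrow v$. In the limit of fast alternation, the generator is the
average of the eight generators. The sign flips remove the coupling to mode
$R$ and reduce the Hamiltonian to
$g\sin\theta\,(a_L^\dag\ket u\bra v+{\rm H.c.})$. The exchange then gives
\begin{equation}
\bar H=\lambda\,x\,\Sigma,\qquad \lambda=g\sin\theta/\sqrt2 ,
\end{equation}
with $\Sigma=\ket u\bra v+\ket v\bra u$. By choosing phases, $\Sigma$ can be
any Pauli operator perpendicular to the $uv$ axis. An extra phase $i$ on the
state placed in $\ket{g_-}$ replaces $x$ by $p$.

The same average fixes the spontaneous emission. No coherence arises between
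the qubit and $\ket2$ or $\ket3$. Both qubit states undergo jumps at the
same rate,
\begin{equation}
r=\tfrac12\gamma\sin^2\theta=\lambda^2/C ,
\label{rate}
\end{equation}
and a jump leaves a mixture of $\ket u$, $\ket v$, $\ket2$, and $\ket3$.
Population returning from $\ket3$ is shared equally between $\ket u$ and
$\ket v$. The Bloch components perpendicular to the $uv$ axis thus decay at
rate $r$, and the component along it decays at a rate $r'$ with
$0\le r'\le2r$. To reset the atom, we keep $\ket0$ in $\ket{g_-}$ and cycle
the other three states through $\ket e$, with sign flips that average the
Hamiltonian to zero. The population outside $\ket0$ then decays at rate
$\beta\gamma/3$.

Squeezing is produced by cycles of weak sensing and coherent feedback, in
the spirit of reservoir engineering with a qubit \cite{reservoir}. Each
cycle has three steps:

(i) Reset the atom for a time $\tau^2$, and rotate it to $\sigma_x=1$.

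(ii) Apply $\bar H=\lambda p\sigma_y$ for a time $\tau$, with the $uv$ axis
along $z$.

(iii) Apply $\bar H=-\lambda x\sigma_z$ for a time $\nu\tau$, with the $uv$
axis along $x$.

\noindent We choose $r\tau=q=1/3$, $\nu=(qC)^{-1/2}$, and
$\tau=\gamma^{-1/3}$, and let $\gamma\to\infty$ at fixed $C$. Then
$\lambda^2=qC/\tau$ is below the available $g^2/2=C\gamma/2$, and the reset
errors are exponentially small in $1/\tau$.

Only the distribution of $p$ will be needed, and it follows a classical
process. Cavity loss contributes $dp=-p\,dt+dW$, with $W$ a Wiener process.
In step (ii) the Hamiltonian commutes with $p$, so the atom precesses at the
rate $2\lambda p$ along each path. Starting from a given $p$, it ends with
$\langle\sigma_z\rangle=-2\lambda\tau c_1p+O(\tau^{3/2})$, where
\begin{equation}
c_1=\frac1\tau\int_0^\tau e^{-rt-r'(\tau-t)}dt
\ge\frac{e^{-q}-e^{-2q}}{q}>0.6093 .
\end{equation}
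In step (iii) the four populations obey closed rate equations, and $p$
drifts with velocity $\lambda\sigma_z$, where $\sigma_z=0$ outside the
qubit. The resulting kick has magnitude at most $\lambda\nu\tau=\sqrt\tau$
and mean $\sqrt\tau\,c_2\langle\sigma_z\rangle$, with
$c_2=(1-e^{-q\nu})/(q\nu)>0.9711$. Over one cycle, therefore,
\begin{align}
\langle\Delta p\rangle&=-\big(1+\nu+2\sqrt{qC}\,c_1c_2\big)\,p\,\tau+o(\tau),
\nonumber\\
\langle\Delta p^2\rangle&=(1+\nu+c_3)\,\tau+o(\tau),
\label{moments}
\end{align}
where $0\le c_3\le1$ accounts for the kick. Its covariance with the loss
noise is $O(\tau^2)$, and
$\langle|\Delta p|^3\rangle=O(\tau^{3/2})$. All spontaneous emissions are
included in these moments.

The process thus converges to an Ornstein-Uhlenbeck process \cite{note2}.
Since $\nu<0.17321$, its relaxation rate exceeds $0.58\sqrt C$ and its
stationary variance is at most
\begin{equation}
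\frac{2+\nu}{4\sqrt{qC}\,c_1c_2}<\frac{1.591}{\sqrt C}.
\end{equation}
We run the cycles for a time $2\ln C/\sqrt C$, starting from the vacuum. The
limiting distribution of $p$ is then a centered Gaussian of variance
\begin{equation}
V<1.6\,y,\qquad y=C^{-1/2}.
\end{equation}
The field is mixed, but its purity will play no role.

For the entangling step, we reset the atom to $(\ket0+\ket1)/\sqrt2$, apply
$\bar H=-\lambda x\sigma_z$ for a time $y$, and release the field. The
coupling is now fixed by
\begin{equation}
s\equiv\lambda(e^{y}-1),\qquad s^2=5.5\,y\ln C .
\end{equation}
The receiver applies the isometry
\begin{equation}
U=\ket0_B\otimes e^{-isx}\Pi_++\ket1_B\otimes e^{isx}\Pi_- ,
\end{equation}
where $\Pi_\pm$ project onto positive and negative $p$, and then discards
the field. This copies the sign of $p$ to $B$ and brings the two components
of the pulse back together.

There are three sources of error. The first is a spontaneous emission during
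the entangling step, which we count as a complete failure. By
Eq.~(\ref{rate}) and $\lambda y\le s$, its probability is
\begin{equation}
P_1\le\frac{\lambda^2y}{C}\le\frac{s^2}{Cy}=\frac{5.5\ln C}{C}.
\end{equation}
Because the jump rate is the same for both qubit states, the remaining
branch evolves under $\bar H$ and cavity loss alone. Including a purifying
environment, we write it as
$(\ket0\ket{\psi_0}+\ket1\ket{\psi_1})/\sqrt2$.

The second error is a wrong sign of $p$. In the two branches, $e^{y}p$ has
mean $\pm s$ and limiting variance $V+(e^{2y}-1)/2<2.71y$, where we used
$y\le0.1$. The probability of a wrong sign in either branch is thus
\begin{equation}
P_2\le\frac12\exp\Big(-\frac{s^2}{5.42\,y}\Big)<\frac1{2C}.
\end{equation}

The third error is dephasing by the lost light. Put
$\ket{\phi_0}=e^{-isx}\ket{\psi_0}$ and $\ket{\phi_1}=e^{isx}\ket{\psi_1}$.
During the entangling step, the function
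$\chi(k,t)=\bra{\psi_0}e^{ikx}\ket{\psi_1}$ obeys
\begin{equation}
\partial_t\chi=-(2\lambda+k)\,\partial_k\chi-\tfrac12k^2\chi .
\end{equation}
The characteristic $k(t)=2\lambda(e^t-1)$ starts at $k=0$, where $\chi=1$,
and ends at $k=2s$. It satisfies $k(t)\le2st/y$ by convexity. For {\it any}
initial state of the field, we obtain
\begin{equation}
\langle\phi_0|\phi_1\rangle=\exp\Big[-\frac12\int_0^yk(t)^2dt\Big]
\ge1-\frac{2ys^2}{3},
\end{equation}
so that
\begin{equation}
P_3\equiv\tfrac14\|\phi_0-\phi_1\|^2\le\frac{ys^2}{3}=\frac{5.5\ln C}{3C}.
\end{equation}

To combine the errors, let $\epsilon_0=e^{-isx}\Pi_-\psi_0$ and
$\epsilon_1=e^{isx}\Pi_+\psi_1$, whose squared norms are at most $P_2$.
After decoding, the components $\ket0\ket1_B$ and $\ket1\ket0_B$ have total
weight at most $P_2$. The remaining Bell state orthogonal to $\ket\Phi$ has
weight
$\|\phi_0-\phi_1-\epsilon_0+\epsilon_1\|^2/4\le2P_3+2P_2$. Hence
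$1-F\le P_1+3P_2+2P_3<9.5\ln C/C$ in the limit. We conclude that for every
$C\ge100$ and all sufficiently small $\kappa/\gamma$,
\begin{equation}
1-F\le\frac{10\ln C}{C}.
\label{main1}
\end{equation}
Up to the logarithm, this is the square of the best one-photon scaling,
Eq.~(\ref{one}). The protocol succeeds in a single run, of duration
$(2\ln C+1)/(\kappa\sqrt C)$, and needs no classical message.

We next allow the sender to read out the atom, and show that
Eq.~(\ref{loss}) is then the only constraint. We assume an ideal, fast test
of whether one chosen level is occupied, which leaves the other levels
undisturbed when the answer is no. Any atomic operator of rank at most three
can then be applied, up to a scalar factor and with a heralded outcome. In
its singular value decomposition, we first test that the null level is
empty. We then rotate the unwanted part of each other amplitude into that
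level and test again. We call such an operation a {\it filter}. The sender
starts over whenever a filter fails.

Consider any state of an atomic qubit and $M$ time bins with at most one
photon per bin,
\begin{equation}
\ket\Psi=\sum_{j=0}^{J}d_j\ket{\mu_j}\ket{b^j_1\cdots b^j_M},
\label{target}
\end{equation}
where $\mu_j\in\{g_1,g_-\}$ and $b^j_m\in\{0,1\}$. We will prepare
$\Lambda_\eta(\ket\Psi\bra\Psi)$ to arbitrary accuracy. As in sequential
generation \cite{schon}, a memory must hold the index $j$ while the bins are
emitted. The atom cannot do so, since a spontaneous emission would erase it.
We therefore emit through mode $L$ and store $j$ as the photon number of
mode $R$. This memory is protected by attenuating it at the start and
amplifying it at the end, the principle of noiseless loss suppression
\cite{micuda}. We begin by loading $R$ with a coherent state of small
amplitude $\alpha$, so that the photon number $n$ has amplitude proportional
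to $\alpha^n/\sqrt{n!}$.

Each bin is produced by a weak Raman pulse from $\ket{g_1}$, with $R$
decoupled by rapid sign flips of $\ket{g_+}$. To first order in the drive,
the amplitudes $A_-$ of $\ket{g_-,1_L}$ and $A_e$ of $\ket{e,0_L}$ satisfy
\begin{align}
\dot A_-&=-\kappa A_--igA_e,\nonumber\\
\dot A_e&=-\tfrac12\gamma A_e-igA_--\tfrac i2\Omega(t),
\end{align}
where $\Omega$ is the Rabi frequency and $\kappa$ has been restored. Any
smooth $A_-(t)$ can be realized by solving for $A_e$ and $\Omega$. We take
$A_-=\delta e^{\zeta t}$ for $t\le0$, switched on smoothly in the distant
past. The probability of ending in $\ket{g_-,0_L}$ is
\begin{align}
\ell&=\int\big(2\kappa|A_-|^2+\beta\gamma|A_e|^2\big)dt\nonumber\\
&=\frac{\delta^2}{2\zeta}
\Big[2\kappa+\frac{\beta\gamma}{g^2}(\zeta+\kappa)^2\Big].
\end{align}
For $\zeta=\kappa S$ this equals $2\delta^2/(S-1)$, and so
$\delta^2/(\delta^2+\ell)=\eta$.

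At $t=0$ we apply the filter
$\sqrt{\delta^2+\ell}\,\ket{g_1}\bra{g_1}+\ket{g_-}\bra{g_-}$ and release
$L$. Decay to $\ket{g_+}$ is rejected. Histories that include a decay to
$\ket{g_1}$ have weight $O(\delta^4)$, while the desired ones have weight of
order $\delta^2$. As $\delta\to0$, we obtain the state
\begin{equation}
\big(\ket{g_1}\ket0+\ket{g_-}\ket1\big)/\sqrt2
\label{pair}
\end{equation}
with $\Lambda_\eta$ applied to the bin. No later operation touches this bin,
so we may postpone $\Lambda_\eta$ to the end and work with
Eq.~(\ref{pair}).

The bin must now be correlated with the memory. By a {\it wait} we mean
undriven evolution for a short time $\tau_0$, after which $L$ is emptied
into a dump and a filter leaves the atom in its ground states. During the
evolution, $a_L^\dag a_L+a_R^\dag a_R+\ket e\bra e$ is conserved between
jumps and is lowered by each jump. A wait therefore never increases the
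photon number $n$ of $R$. If $n$ is unchanged, no jump has occurred and the
atom is in its original ground state. The amplitudes of $\ket{g_1}$ and
$\ket{g_-}$ are then multiplied by $e^{-\kappa n\tau_0}$, and that of
$\ket{g_+}$ by $e^{-\kappa n\tau_0}f_n$, where
\begin{equation}
f_n=1-\tfrac12ng^2\tau_0^2+O(\tau_0^3).
\end{equation}
We fix $\tau_0$ so small that $f_0,\dots,f_J$ are distinct.

Let $z_0$, $z_1$, and $z$ be the amplitudes of $\ket{g_1}$, $\ket{g_-}$, and
$\ket{g_+}$, with $z=0$ initially. A filter can remove $\ket e$ and add any
linear combination of $z_0$ and $z_1$ to $z$. We apply $J+1$ such filters,
separated by $J$ periods of waiting. On the histories that preserve $n$,
Horner's rule gives
\begin{equation}
z=e^{-\kappa nJ\tau_0}\big[Q_0(f_n)\,z_0+Q_1(f_n)\,z_1\big],
\end{equation}
where $Q_0$ and $Q_1$ are arbitrary polynomials of degree at most $J$. For
bin $m$, we choose them by interpolation so that $Q_b(f_j)$ is $1$ if
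$b=b^j_m$ and $0$ otherwise. We then apply the filter $\ket{g_1}\bra{g_+}$.
If $R$ has kept $j\le J$ photons, this leaves the bin in $\ket{b^j_m}$ and
the atom ready for the next bin.

After all $M$ bins, the atom is moved to $\ket{g_+}$ and reads the memory in
rounds $l=0,\dots,J$. Round $l$ begins with the filter
\begin{equation}
P_g+\ket{g_+}\bra{g_+}+h_l\,\alpha^{-l}\ket{\mu_l}\bra{g_+},
\end{equation}
where $P_g$ projects onto $\ket{g_1}$ and $\ket{g_-}$, and the $h_l$ are
constants. For $l<J$ it continues with a wait whose filter is
$P_g+\ket{g_+}\bra e$. At the very end we apply $P_g$. With $L$ empty, the
states $\ket{g_1}$ and $\ket{g_-}$ are dark. A history thus acquires the
factor $\alpha^{-l}$ at most once, and only if each of the first $l$ waits
of the readout ended in $\ket e$ and removed at least one photon from $R$.

It follows that a history with $n$ initial photons carries the factor
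$\alpha^{n-l}$, with $l\le n$. A history that reaches $P_g$ by decay or
emission during a wait needs $n\ge1$ and carries $\alpha^n$. Apart from
these powers, all the operators involved are bounded and independent of
$\alpha$. As $\alpha\to0$, only the histories with $n=l\le J$ survive. In
these, every photon of $R$ is absorbed in the readout, one per round. None
was lost earlier, and no jump occurred in any wait, so the environment has
no further record of $n$. Their coherent sum is
\begin{equation}
\sum_{j=0}^Jh_jN_j\ket{\mu_j}\ket{b^j_1\cdots b^j_M}.
\end{equation}
The constant $N_j$ is a product of $1/\sqrt{j!}$, known damping factors, and
the absorption amplitudes $-ig\sqrt n\,\tau_0+O(\tau_0^2)$ for
$1\le n\le j$. It is nonzero for small $\tau_0$. The choice $h_j=d_j/N_j$
gives $\Lambda_\eta(\ket\Psi\bra\Psi)$, as claimed \cite{note3}.

Larger photon numbers are reached by spreading each mode over $K$ bins,
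since a state with at most $N$ photons then has weight $O(N^2/K)$ on
multiply occupied bins. Mixtures are reached by choosing the target at
random. Up to the choice of wave-packet modes and arbitrarily small errors,
the states of an atomic qubit and light that this source can herald are
therefore {\it exactly} those of the form (\ref{loss}).

The threshold now follows. A qubit encoded as one photon in two bins sees
$\Lambda_\eta$ as an erasure channel, whose quantum capacity is
$\max(0,2\eta-1)$ \cite{bds}. For $\eta>1/2$ there are thus states of the
form (\ref{target}) that can be decoded with fidelity arbitrarily close to
one. Each attempt succeeds with a fixed nonzero probability, so the chance
that all of a predetermined number of attempts fail can be made arbitrarily
small. The sender stops at the first success and tells the receiver which
block to decode. Together with Eq.~(\ref{below}), the supremum over
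admissible protocols is
\begin{equation}
\sup F=1\ \ (C>4\beta),\qquad \sup F\le\tfrac34\ \ (C\le4\beta).
\label{main2}
\end{equation}

The two protocols apply in different regimes. The condition
$\kappa/\gamma\ll1$ in Eq.~(\ref{main1}) costs no cooperativity, because
$g^2$ and $\kappa$ both vary inversely with the cavity length \cite{goto}.
We have not computed how small this ratio must be, and we do not claim that
the constant or the exponent is optimal. For $\beta=1/3$, the bound
(\ref{main1}) falls below the polarization limit $1/(S+1)$ near $C=10^5$, so
the gain is an asymptotic one. The threshold (\ref{main2}) is much lower.
Even if the entire linewidth in the example of Ref.~\cite{sun} were internal
loss, its value $C=10$ would be above threshold. However, the success
probability of our construction falls very rapidly with the size of the
code, and we do not propose it as a practical source. Both results assume
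ideal control and an ideal decoder, and neither includes loss in the link.

In summary, we have shown that the $C^{-1/2}$ error of cavity QED
entanglement sources is a limit of their encoding, which a single four-level
atom can surpass. Classical pulses alone lower the error to $O(\ln C/C)$.
With readout of the atom, the error can be made arbitrarily small precisely
when $C>4\beta$. Whether the latter can be achieved with a modest number of
attempts remains open.

\begin{thebibliography}{99}
\bibitem{note1} Let $E(z,w)=e^{za^\dag}\ket{0}\bra{0}e^{wa}$, with $\ket0$
the vacuum. Then
$\Lambda_\eta E(z,w)=e^{(1-\eta)zw}E(\sqrt\eta z,\sqrt\eta w)$.
Equation (\ref{ids}) follows from $aE=zE$, $Ea^\dag=wE$, and
$a^\dag E=\partial_zE$. Expanding in $z$ and $w$ gives it for all matrix
elements in the Fock basis.
\bibitem{note3} The parameters are chosen in the following order. First fix
$\tau_0$ and a finite Raman pulse length, for which the transmissivity is as
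close to $\eta$ as desired. Next choose $\alpha$ small. Finally, choose
$\delta$ small and the pulses and releases fast. At fixed $\alpha$ the
protocol has finitely many steps and a nonzero success amplitude, so its
normalized output is continuous in these last limits.
\end{thebibliography}

\end{document}
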